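\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[1]{\langle u\rangle_{#1}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Linearly repetitive Delone sets are rectified by a single flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aliste-Prieto, Coronel and Gambaudo
that a linearly repetitive Delone set in $\RR^d$ admits a bi-Lipschitz
bijection onto $\ZZ^d$. The core of their proof is a prescribed Jacobian
equation, solved by composing homeomorphisms of Rivi\`ere and Ye over a dyadic
hierarchy of boxes. We solve it by integrating one explicit vector field,
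obtained by averaging the density twice over a growing cube. Apart from
calculus, the only result used without proof is Hall's marriage theorem.
\end{abstract}

\maketitle

\section{Introduction}

A set $X\subset\RR^d$ is a \emph{Delone set} if there are $\sigma,R>0$ such
that distinct points of $X$ are at least $\sigma$ apart and every point of
$\RR^d$ is within distance $R$ of $X$. A map $f$ between subsets of $\RR^d$ is
\emph{bi-Lipschitz}, with constant $\Lambda$, if
\[
\Lambda^{-1}|x-y|\le |f(x)-f(y)|\le\Lambda|x-y|
\]
throughout its domain. A Delone set is \emph{rectifiable} if it admits a
bi-Lipschitz bijection onto $\ZZ^d$.

Gromov \cite{Gromov} asked whether all Delone sets are rectifiable. Burago and
Kleiner \cite{BK98} and McMullen \cite{McM} showed that they are not. Burago
and Kleiner \cite{BK02} then proved that a planar Delone set is rectifiable
when its density in large squares converges fast enough, and Solomon \cite{Sol}
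applied their criterion to primitive substitution tilings of the plane, among
them the Penrose tilings.

The theory of quasicrystals supplies a natural class of sets whose density
converges fast. These are the linearly repetitive sets of Lagarias and
Pleasants \cite{LP}, in which each patch of size $r$ reappears within distance
$O(r)$ of every point. Aliste-Prieto, Coronel and Gambaudo \cite{ACG} proved
that such sets are rectifiable in every dimension. Repetitivity alone does not
suffice, by examples of Cortez and Navas \cite{CN}. A recent survey of the
subject is \cite{SS26}.

The proof in \cite{ACG} combines the density estimate of \cite{LP}, the
construction of a bi-Lipschitz map with prescribed Jacobian, and a matching
argument from \cite{BK02}. Most of the work lies in the second step. It starts
from a lemma of Rivi\`ere and Ye \cite{RY}, which moves volume between the two
halves of a cube by a homeomorphism that fixes the boundary and is close to the
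identity in Lipschitz norm. Such maps are glued over the cells of a dyadic
subdivision, composed over the $d$ directions and composed again over the
scales, and a limit is taken along an exhaustion of the space. The later work
known to us either quotes the resulting criterion and its proof
\cite{Navas,SS22} or develops other cell-by-cell constructions \cite{IV,Haynes}.

In this paper we keep the three steps, but replace the whole of the second by
an ordinary differential equation. If a density is averaged twice over a cube
of side $t$, the result evolves in $t$ by a continuity equation with an
explicit velocity field. One integration by parts bounds the Lipschitz constant
of this field by a multiple of $\eps(t)/t$, where $\eps(t)$ is the density
deviation of cubes of side $t$. This bound is integrable, so the flow stays
uniformly bi-Lipschitz up to $t=\infty$. There are no cells and no boundary
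conditions, and hence no need for the Rivi\`ere--Ye lemma or for a substitute.
The other two steps take a few lines each and are proved as well.

Prescribing a Jacobian by a flow is Moser's method \cite{Moser,DM}. Running
the flow along a progressive smoothing of the density is also a known idea: it
is done with heat semigroups in \cite{ASV,GN,KM}. Vector fields were used to
study bounded displacement by Sodin and Tsirelson \cite{ST}. Our contribution
is the choice of the smoothing and of the field in \eqref{eq:field}, whose
derivative is controlled directly by the densities of cubes.

\section{Definitions and results}

\subsection{Repetitive Delone sets}
Write $B(x,r)$ for the closed Euclidean ball with center $x$ and radius $r$.
A Delone set $X$ is \emph{linearly repetitive} if there is $L>0$ such that, for
all $r\ge1$, $p\in X$ and $z\in\RR^d$, some $q\in X\cap B(z,Lr)$ satisfies
\begin{equation}\label{eq:LR}
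X\cap B(q,r)=\bigl(X\cap B(p,r)\bigr)+q-p.
\end{equation}
Replacing the threshold $r\ge1$ by any other positive one only changes $L$.
The result we prove is the main theorem of \cite{ACG}.

\begin{thm}\label{thm:main}
Let $d\ge2$ and let $X\subset\RR^d$ be a linearly repetitive Delone set. Then
there is a bi-Lipschitz bijection from $X$ onto $\ZZ^d$.
\end{thm}

\begin{rem}
The proof also gives the Burago--Kleiner criterion in every dimension; see
Remark \ref{rem:BK}. The second result of \cite{ACG}, on bounded displacement
for substitution tilings, is independent of Theorem \ref{thm:main} and is not
considered here.
\end{rem}

\subsection{The density of a Delone set}
Let $X$ be a Delone set with constants $\sigma,R$. Fix a smooth function
$\varphi\ge0$ with integral $1$ which is positive on $B(0,R)$ and vanishes
outside $B(0,2R)$. We call
\begin{equation}\label{eq:u}
u(x)=\sum_{p\in X}\varphi(x-p)
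\end{equation}
the \emph{smoothed density} of $X$. Balls of radius $2R$ contain a bounded
number of points of $X$, so $u$ is smooth and both $u$ and $\nabla u$ are
bounded. Balls of radius $R$ meet $X$, so $\inf u>0$.

Throughout, $\mu_d$ is Lebesgue measure and $Q=[0,1)^d$. A \emph{box} is a
product of $d$ bounded intervals of positive length, and $\mean{A}$ is the mean
value of $u$ on the box $A$.

\section{Proof of Theorem \ref{thm:main}}

The main ingredient is the following proposition, which is proved in
Appendix A.

\begin{prop}\label{prop:flow}
Let $u:\RR^d\to\RR$ be smooth, with $u$ and $\nabla u$ bounded and $\inf u>0$.
Suppose that, for some $\rho>0$,
\begin{equation}\label{eq:dini}
\int_1^\infty\frac{\eps(t)}{t}\,dt<\infty,
\qquad\text{where}\quad
\eps(t)=\sup_{x\in\RR^d}\bigl|\mean{x+tQ}-\rho\bigr|.
\end{equation}
Then there is a bi-Lipschitz $C^1$ diffeomorphism $\Psi$ of $\RR^d$ with
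$\det D\Psi=u$.
\end{prop}

Linear repetitivity enters only through the next statement, a form of the
estimate of Lagarias and Pleasants. It is proved in Appendix B.

\begin{prop}\label{prop:density}
The smoothed density of a linearly repetitive Delone set satisfies
\eqref{eq:dini} for some $\rho>0$.
\end{prop}

As in \cite{McM,BK02}, we pass from $\Psi$ to a bijection by the marriage
theorem, in its classical form for locally finite graphs \cite{Hall,Rado}:
\emph{a bipartite graph in which all degrees are finite has a perfect matching,
provided that every finite set $S$ of vertices contained in either side has at
least $\#S$ neighbors.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u$ be given by \eqref{eq:u}. The two propositions provide a diffeomorphism
$\Psi$ with $\det D\Psi=u$ which is bi-Lipschitz with some constant $\Lambda$.
For $p\in X$ and $n\in\ZZ^d$ put
\[
a(p,n)=\int_{\Psi^{-1}(n+Q)}\varphi(x-p)\,dx .
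\]
These weights are nonnegative and doubly stochastic:
\[
\sum_{n\in\ZZ^d}a(p,n)=\int_{\RR^d}\varphi=1,
\qquad
\sum_{p\in X}a(p,n)=\int_{\Psi^{-1}(n+Q)}\det D\Psi=\mu_d(n+Q)=1.
\]
Join $p$ to $n$ when $a(p,n)>0$. In that case $\Psi(B(p,2R))$ meets $n+Q$, so
\[
|\Psi(p)-n|\le b:=2R\Lambda+\sqrt d .
\]
Both $\Psi(X)$ and $\ZZ^d$ are uniformly separated, so all degrees are finite.
The edges leaving a finite subset $S$ of either side have total weight $\#S$,
and each neighbor of $S$ receives weight at most $1$. Hence $S$ has at least
$\#S$ neighbors.

The marriage theorem now gives a bijection $f:X\to\ZZ^d$ with
$|f(p)-\Psi(p)|\le b$ for all $p$. For distinct $p,q\in X$ we have
$|p-q|\ge\sigma$ and $|f(p)-f(q)|\ge1$. Therefore
\begin{align*}
|f(p)-f(q)|&\le\Lambda|p-q|+2b\le(\Lambda+2b/\sigma)\,|p-q|,\\
|p-q|&\le\Lambda\bigl(|f(p)-f(q)|+2b\bigr)\le\Lambda(1+2b)\,|f(p)-f(q)|,
\end{align*}
and $f$ is bi-Lipschitz.
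\end{proof}

\begin{rem}\label{rem:BK}
The hypothesis of the Burago--Kleiner criterion (\cite{BK02} for $d=2$,
\cite[Theorem 3.1]{ACG} in general) implies that, for some $\rho>0$,
\[
\sum_{k\ge0}\ \sup_C\,\bigl|2^{-kd}\,\#(X\cap C)-\rho\bigr|<\infty,
\]
where $C$ runs over the dyadic cubes of side $2^k$. This in turn implies
\eqref{eq:dini}, so the proof above gives that criterion too. Indeed, only the
points within distance $2R$ of $\partial C$ contribute to
$\int_Cu-\#(X\cap C)$, so the numbers $\eta_k=\sup_C|\mean{C}-\rho|$ are
summable. In any cube of side $t\ge1$, the maximal dyadic subcubes that have
side $2^k$ lie within distance $O(2^k)$ of the boundary and fill a volume
$O(2^kt^{d-1})$. Those with $k\ge0$ cover all but a volume $O(t^{d-1})$. Thus
$t\,\eps(t)=O\bigl(1+\sum_{1\le2^k\le t}2^k\eta_k\bigr)$, and the integral in
\eqref{eq:dini} is $O(1+\sum_k\eta_k)$.
\end{rem}

\section{Appendix A: proof of Proposition \ref{prop:flow}}

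\noindent$\bullet$ \emph{The vector field.} For $t\ge0$ let
\[
g_t(x)=\int_Qu(x+ts)\,ds-\rho,
\]
so that $|g_t|\le\eps(t)$ for $t>0$. Average a second time, and define a
function $u_t$ and vector fields $w_t$, $v_t$ by
\begin{equation}\label{eq:field}
\begin{gathered}
u_t(x)=\rho+\int_Qg_t(x+ts)\,ds,\qquad
w_t(x)=2\int_Qs\,g_t(x+ts)\,ds,\\
v_t=-w_t/u_t.
\end{gathered}
\end{equation}
Since $u_t(x)=\int_Q\int_Qu(x+ts+ts')\,ds\,ds'$, we have $u_0=u$ and
$u_t\ge\inf u>0$. Thus $u_t$, $w_t$ and $v_t$ are smooth and bounded as
functions of $(t,x)$. Moreover,
\[
\partial_tu_t(x)=\int_Q\int_Q(s+s')\cdot\nabla u(x+ts+ts')\,ds\,ds'
=\dv w_t(x),
\]
because $s$ and $s'$ contribute equally. In other words,
\begin{equation}\label{eq:cont}
\partial_tu_t+\dv(u_tv_t)=0 .
\end{equation}

\smallskip
\noindent$\bullet$ \emph{Its derivative.} Let $t>0$ and let $h(s)$ be one of the
functions $1,s_1,\dots,s_d$. Then
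\[
\frac{\partial}{\partial x_i}\int_Qh(s)\,g_t(x+ts)\,ds
=\frac1t\int_Qh(s)\,\frac{\partial}{\partial s_i}\bigl[g_t(x+ts)\bigr]\,ds .
\]
The left side is at most $\sup|\nabla u|$ in absolute value. On the right side,
integration by parts in $s_i$ gives two boundary terms and one interior term,
each at most $\eps(t)/t$ in absolute value. This bounds all first derivatives
in $x$ of $u_t$ and $w_t$. Since $w_t$ and $1/u_t$ are uniformly bounded, the
quotient rule gives a constant $c$, independent of $t$, such that
\[
\sup_x\|Dv_t(x)\|\le\kappa(t):=c\,\min\{1,\eps(t)/t\}.
\]
By \eqref{eq:dini}, the integral $I=\int_0^\infty\kappa(t)\,dt$ is finite.

\smallskip
\noindent$\bullet$ \emph{Its flow.} Define $\Phi_t$ by $\Phi_0=\mathrm{id}$ and
$\partial_t\Phi_t=v_t\circ\Phi_t$. The field is smooth and bounded, so $\Phi_t$
is a diffeomorphism of $\RR^d$ for every $t\ge0$. For $x\ne y$, the derivative
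in $t$ of $\log|\Phi_t(x)-\Phi_t(y)|$ is at most $\kappa(t)$ in absolute value.
Hence every $\Phi_t$ is bi-Lipschitz with constant $e^I$. Liouville's formula
$\partial_t\det D\Phi_t=((\dv v_t)\circ\Phi_t)\det D\Phi_t$ and \eqref{eq:cont}
show that $(u_t\circ\Phi_t)\det D\Phi_t$ does not depend on $t$, so
\begin{equation}\label{eq:jac}
(u_t\circ\Phi_t)\,\det D\Phi_t=u .
\end{equation}

The matrix $\partial_tD\Phi_t=(Dv_t\circ\Phi_t)\,D\Phi_t$ has norm at most
$e^I\kappa(t)$, which is integrable. So $D\Phi_t$ converges uniformly as
$t\to\infty$, and $\Phi_t-\Phi_t(0)$ converges locally in $C^1$ to a map $\Phi$,
again bi-Lipschitz with constant $e^I$. We have $|u_t-\rho|\le\eps(t)$, and
\eqref{eq:dini} forces $\eps(t)\to0$ along some sequence $t\to\infty$. Passing
to the limit in \eqref{eq:jac} along this sequence gives $\rho\det D\Phi=u$.
The image of $\Phi$ is open by the inverse function theorem, and closed because
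$\Phi$ is bi-Lipschitz. Thus $\Phi$ is a $C^1$ diffeomorphism of $\RR^d$, and
$\Psi=\rho^{1/d}\Phi$ is the required map. \qed

\section{Appendix B: proof of Proposition \ref{prop:density}}

The argument is that of \cite[Theorem 5.1]{LP}. The error terms carried there
are absent here, because the integral of $u$ is exactly additive.

For $t\ge1$, let $m(t)$ and $M(t)$ be the infimum and the supremum of
$\mean{A}$ over all boxes $A$ whose sides are at least $t$. The intervals
$[m(t),M(t)]$ are nested, so they have a common point $\rho\ge\inf u>0$. For
this $\rho$,
\[
\eps(t)\le\omega(t):=M(t)-m(t).
\]
Call a box a \emph{$t$-box} if all its sides lie in $[t,2t]$. A box whose sides
are at least $t$ can be cut into $t$-boxes, so $m(t)$ and $M(t)$ are also the
infimum and the supremum over $t$-boxes.

Put $K=2(L+1)(\sqrt d+3R)+2$ and $r=(\sqrt d+3R)t$. Let $A$ be a $t$-box, and
let $C$ be a $Kt$-box with center $z$. Choose $p\in X$ within distance $R$ of
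the center of $A$, and then $q\in X\cap B(z,Lr)$ satisfying \eqref{eq:LR}. The
ball $B(p,r)$ contains the $2R$-neighborhood of $A$, so $u(x+q-p)=u(x)$ for all
$x\in A$.

The box $A'=A+q-p$ lies in $B(z,(L+1)r)$, and $(L+1)r+t=Kt/2$. Hence $A'$ lies
in $C$, at distance at least $t$ from $\partial C$. The hyperplanes containing
the faces of $A'$ therefore cut $C$ into $3^d$ boxes whose sides are at least
$t$, and one of them is $A'$. The integral of $u-m(t)$ over each of these boxes
is nonnegative, so
\[
\int_C\bigl(u-m(t)\bigr)\ge\int_{A'}\bigl(u-m(t)\bigr)
=\int_A\bigl(u-m(t)\bigr)\ge0 .
\]
Since $\mu_d(A)\ge\gamma\,\mu_d(C)$ with $\gamma=(2K)^{-d}$, it follows that
\[
\mean{C}-m(t)\ge\gamma\bigl(\mean{A}-m(t)\bigr).
\]
Taking the infimum over $C$ and the supremum over $A$ gives
$m(Kt)-m(t)\ge\gamma\,\omega(t)$. As $M(Kt)\le M(t)$, we get
$\omega(Kt)\le(1-\gamma)\,\omega(t)$. Finally, $\omega$ is nonincreasing, so
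\[
\int_1^\infty\frac{\eps(t)}t\,dt\le\log K\sum_{k\ge0}\omega(K^k)
\le\frac{\omega(1)\log K}{\gamma}<\infty .
\]
This is \eqref{eq:dini}. \qed

\end{document}
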